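\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
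\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\dBr}[1]{\llbracket{#1}\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Mazur's growth number conjecture]{Residual height pairings and Mazur's growth number conjecture for elliptic curves with rational torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field and let $p\in\{3,5\}$, with $K\neq\Q(\sqrt{-3})$ if $p=3$. We prove Mazur's growth number conjecture over $K$ for $100\%$ of the elliptic curves $E/\Q$ that have a rational point of order $p$ and good reduction at $p$. For these curves the $p^\infty$-Selmer corank is bounded, and the Mordell--Weil group is finitely generated, in \emph{every} $\Z_p$-extension of $K$ in which the bad primes are finitely decomposed.

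For curves without complex multiplication, earlier proofs of the conjecture require the Selmer corank over $K$ to be at most one, and a further non-vanishing hypothesis when it is one. We make no assumption on ranks, on $p$-adic heights, on the class number of $K$, or on the splitting of $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The growth number conjecture}
Fix an imaginary quadratic field $K$ and an odd prime $p$. The $\Z_p$-extensions of $K$ are parametrised by $\mathbf{P}^1(\Z_p)$. Two of them are Galois over $\Q$: the cyclotomic extension $K^\cyc$ and the anticyclotomic extension $K^\ac$. We write $L_n$ for the $n$-th layer of a $\Z_p$-extension $L/K$.

Consider an elliptic curve $E/\Q$ with good ordinary reduction at $p$. We call $L$ \emph{admissible} for $E$ if every prime of $K$ above a prime of bad reduction is finitely decomposed in $L$. A prime of $K$ not above $p$ splits completely in exactly one $\Z_p$-extension, so all but finitely many $L$ are admissible. The following conjecture is due to Mazur \cite[\S18]{Maz84}; see also \cite[\S1]{KL}.

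\begin{conj}[Growth number conjecture]\label{conj}
If $L$ is admissible for $E$, then
\[
\corank_{\Z_p}\Sel_{p^\infty}(E/L_n)=c\,p^n+O(1),
\]
where $c=0$ if $L\neq K^\ac$. If $L=K^\ac$, then $c\in\{0,1,2\}$ is prescribed by the sign of a functional equation and by whether $E$ has complex multiplication by $K$.
\end{conj}

The anticyclotomic tower is governed by Heegner points and by the non-vanishing theorems of Cornut and Vatsal \cite{Cor,Vat}, and the cyclotomic tower by the theorems of Kato and Rohrlich \cite{Kato,Roh}. The latter imply that the corank is unbounded in at most finitely many $L$. The problem is to show that no $L\neq K^\ac$ belongs to this finite set.

\subsection{Main result}
Let $\cF_p$ be the set of isomorphism classes of elliptic curves over $\Q$ with a rational point of order $p$ and good reduction at $p$, ordered by naive height. These curves are ordinary at $p$.

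\begin{thm}\label{thm:A}
Let $p\in\{3,5\}$, and let $K$ be an imaginary quadratic field, different from $\Q(\sqrt{-3})$ if $p=3$. For all $E\in\cF_p$ outside a subset of density zero, the following hold.
\begin{itemize}
\item[(i)] For every $\Z_p$-extension $L/K$ that is admissible for $E$, the $\Z_p$-corank of $\Sel_{p^\infty}(E/L_n)$ is bounded as $n\to\infty$, and $E(L)$ is finitely generated.
\item[(ii)] The extension $K^\ac$ is not admissible for $E$.
\end{itemize}
In particular, Conjecture~\ref{conj} holds for $100\%$ of the curves in $\cF_p$.
\end{thm}

Part (ii) only records that almost every curve has a bad prime that is inert in $K$. The content of the theorem is (i), where the excluded set of curves does not depend on $L$.

\begin{rem}
We do not prove Conjecture~\ref{conj} for every elliptic curve, and we say nothing about the finitely many non-admissible $L$. The criterion of Section~\ref{sec:pairings} applies equally to $p=7$, but the counting argument does not: the ideals that arise are given by the values of a binary cubic form, and these are too sparse.
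\end{rem}

\subsection{Relation to prior work}
If $\Sel_{p^\infty}(E/K)$ is finite, boundedness in every $L$ follows from Mazur's control theorem \cite{Maz72}. Kleine--Matar--Sujatha \cite{KMS} and Gajek-Leonard--Hatley--Kundu--Lei \cite{GHKL} bounded the number of $L$ with unbounded rank in terms of Iwasawa invariants. Lim \cite{Lim} showed that this number is at most the order of vanishing, at the trivial character, of the characteristic power series over $K^\cyc$. Such bounds give the conjecture when that order is one, which can be checked numerically for a given curve. Kundu--Lei \cite{KL} proved the conjecture for split $p\geq5$ when the Heegner point has non-zero $p$-adic height, assuming $E(K)[p]=0$ and one divisibility in the two-variable main conjecture. Ray \cite{Ray} studied the conjecture through congruences. For the two $\Z_p$-extensions ramified at only one prime above a split $p$, the corresponding non-vanishing of twisted $L$-values is known by work of Kwon--Sun and Xu; see \cite{Xu}.

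As noted in \cite[\S1]{KL}, the available proofs of the conjecture for non-CM curves need the Selmer corank over $K$ to be at most one. Theorem~\ref{thm:A} involves no condition on this corank and no unverified non-vanishing hypothesis.

\subsection{Method of proof}
The rational point of order $p$ gives a filtration of $T_pE$ with graded pieces alternately $\mu_p$ and $\Z/p$. The cohomology of these pieces over $L$ does not depend on $E$. The connecting maps between them define two pairings, and the Selmer corank is bounded if both are non-degenerate. For all but finitely many $L$, this condition says that a single element
\[
\beta(E)\in\operatorname{Frac}\F_p\dBr{\Z_p^2}
\]
does not vanish along $L$. This element is a sum of local terms over the bad primes, and the term at $\ell$ is the value of a fixed function at a Frobenius element.

The pairings are characteristic $p$ analogues of $p$-adic heights. Their decomposition into local terms follows the pattern of \cite{Nek93}, and the use of successive pairings on graded pieces is modelled on the derived heights of Bertolini--Darmon and Howard \cite{BD,How}. Non-split extensions were used to control residual Selmer groups over the cyclotomic tower by Greenberg \cite[\S5]{Gre} and Trifkovi\'c \cite{Tri}. The description of triple products by Heisenberg extensions goes back to R\'edei; compare \cite{Sha,Smi}.

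The main difficulty is that there are uncountably many $L$, while $\beta(E)$ has poles along a set of $L$ that grows and moves with $E$. Compactness therefore does not reduce the problem to a fixed finite number of conditions. We show instead that a function with few poles takes only polynomially many values, to a given precision, as $L$ varies (Proposition~\ref{prop:few}). The local term at one inert prime takes each value with exponentially small probability (Proposition~\ref{prop:spread}). Hence it almost never cancels the other terms, along any $L$.

\subsection{Outline of the paper}
Section~\ref{sec:Sel} reduces the problem to a lifting problem in characteristic $p$. Section~\ref{sec:pairings} constructs the pairings that obstruct this lifting. Section~\ref{sec:families} describes the two families of curves, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:A}.

\section{Selmer groups}\label{sec:Sel}

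From now on $p$ and $K$ are as in Theorem~\ref{thm:A}. Thus $\mu_p\not\subset K$ and $K\not\subset\Q(\mu_p)$. Implied constants depend only on $p$ and $K$, unless indicated by a subscript. We use the standard results on Galois cohomology over complete local rings: perfectness and base change \cite[Prop.~1.6.5]{FK}, and the duality theorems and Euler characteristic formulae \cite[Ch.~4--5]{Nek06}.

\subsection{Notation}
Let $K^{(p)}$ be the maximal extension of $K$ unramified outside $p$, and let $K_\infty/K$ be the $\Z_p^2$-extension. Put
\[
G=\Gal(K^{(p)}/\Q),\qquad G^0=\Gal(K^{(p)}/K),\qquad G^1=\Gal(K^{(p)}/K_\infty(\mu_p)),
\]
and let $G^2$ be the closure of the commutator subgroup of $G^1$. Let $\omega$ be the mod $p$ cyclotomic character, and fix a complex conjugation $\tau\in G$. The action of $\tau$ splits $\Gamma=\Gal(K_\infty/K)$ as $\Gamma^+\times\Gamma^-$, and $K^\ac$ is the fixed field of $\Gamma^+$. Choose generators $\gamma_\pm$ of $\Gamma^\pm$ and put $t_\pm=\gamma_\pm-\gamma_\pm^{-1}$. Then
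\[
\Omega:=\F_p\dBr{\Gamma}=\F_p\dBr{t_+,t_-}.
\]
Let $\fm$ be the maximal ideal of $\Omega$ and $\iota$ the involution induced by inversion on $\Gamma$. We have $\tau(t_\pm)=\pm t_\pm$ and $\iota(t_\pm)=-t_\pm$.

Let $\Psi:G^0\to\Gamma\subset\Omega^\times$ be the tautological character, and let $W$ be its induction to $G$. Explicitly, $W=\Omega^2$, an element $g\in G^0$ acts by $\operatorname{diag}(\Psi(g),\tau\Psi(g))$, and $\tau$ interchanges the coordinates. The Hermitian form
\[
\langle w,w'\rangle=w_1\,\iota(w'_1)+w_2\,\iota(w'_2)
\]
is $G$-invariant. Cup products of two $W$-valued cochains are taken with respect to it.

For a $\Z_p$-extension $L/K$, put $\Omega_L=\F_p\dBr{\Gal(L/K)}$. This is a discrete valuation ring, and its quotient of length $p^r$ is $\F_p[\Gal(L_r/K)]$. Let $\cK_L$ be its fraction field and $\cW_L=W\otimes_\Omega\cK_L$. A subscript $L$ denotes specialisation along $\Omega\to\Omega_L$. By class field theory the primes above $p$ have open decomposition groups in $\Gamma$, so they are finitely decomposed in every $L$.

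\begin{lem}\label{lem:local}
Let $v$ be a rational prime such that the primes of $K$ above $v$ are finitely decomposed in $L$. Let $M$ be a finite $\F_p[G_{\Q_v}]$-module. Then $\rH^i(\Q_v,M\otimes\cW_L)=0$ for $i=0,2$, and also for $i=1$ if $v\neq p$.
\end{lem}

\begin{proof}
Apply Shapiro's lemma. On each decomposition group above $v$, the character $\Psi_L$ takes a value that is transcendental over $\F_p$. This gives the case $i=0$, and local duality gives the case $i=2$. The last assertion follows from the local Euler characteristic formula.
\end{proof}

\subsection{The graded pieces}
Define finite-dimensional $\cK_L$-vector spaces
\[
\cX_1(L)=\rH^1(G,\cW_L(1)),\qquad
\cX_0(L)=\ker\bigl\{\rH^1(G,\cW_L)\to\rH^1(\Q_p,\cW_L)\bigr\}.
\]

\begin{defn}
We call $L$ \emph{exceptional} if $\rH^2(G,\cW_L(1))\neq0$.
\end{defn}

\begin{prop}\label{prop:x}
\begin{itemize}
\item[(i)] There are only finitely many exceptional $L$, and $K^\cyc$ is not one of them.
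\item[(ii)] There are a sign $\epsilon$, an integer $\nu\geq0$, and a cocycle $\bx:G\to W(1)$ of the form $\bx=(x,\epsilon\,\tau(x))$ such that $x(G^1)\supset\fm^\nu$.
\item[(iii)] If $L$ is not exceptional, then $\cX_0(L)=0$ and the class of $\bx_L$ is a basis of $\cX_1(L)$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\mu_p\not\subset K$, the cohomology of $G$ in $W(1)$ is computed, compatibly with base change, by a complex $\Omega^{d+1}\to\Omega^d$ in degrees $1$ and $2$.

By Shapiro's lemma and Kummer theory, $\rH^2(G,W(1)\otimes_\Omega\Omega_L)$ is an extension of a finite group by $\varprojlim_n\operatorname{Pic}(\cO_{L_n}[1/p])/p$. It is therefore finite if the classical $\mu$-invariant of $L/K$ vanishes. For $L=K^\cyc$ this vanishing is the theorem of Ferrero--Washington \cite{FW}. Hence $\rH^2(G,W(1))$ is a torsion $\Omega$-module. Its support contains only finitely many primes of height one, which proves (i).

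It follows that $\rH^1(G,W(1))$ has rank one. It is a second syzygy over a regular local ring of dimension two, so it is free. The involution $J(w_1,w_2)=(\tau(w_2),\tau(w_1))$ of $W(1)$ commutes with $G$. If a cocycle $\bx'$ represents a generator, then so does one of $\bx'\pm J\bx'$. Call it $\bx$; it has the stated form.

The first coordinate $x$ restricts to a homomorphism on $G^1$. Its image $I$ is closed and stable under multiplication by $\Gamma$, so it is an ideal. Suppose that $I\subset(f)$ for a prime element $f$. Then the class of $x$ modulo $f$ is inflated from
\[
G^0/G^1=\Gamma\times\Gal(K(\mu_p)/K).
\]
The second factor has order prime to $p$ and acts by the non-trivial character $\omega$, so this class is zero. By Shapiro's lemma the class of $\bx$ is then divisible by $f$, a contradiction. Thus $I$ contains a power of $\fm$, proving (ii).

If $L$ is not exceptional, then $\cX_1(L)$ has dimension one. The class of $\bx_L$ is non-zero because its restriction to $G^1$ is non-zero. By Poitou--Tate duality and the Hermitian form, $\cX_0(L)$ is dual to a subspace of $\rH^2(G,\cW_L(1))=0$.
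\end{proof}

We do not know that the set of exceptional $L$ is empty, so we shall treat these extensions separately.

\subsection{Reduction to a lifting problem}
Let $E\in\cF_p$, with a rational point $P$ of order $p$. Put $T=T_pE$ and $V=T\otimes\Q_p$. The formal group of $E$ has no torsion over $\Z_p$, so $P$ has non-zero reduction. Thus $E$ is ordinary at $p$, and if $T^+\subset T$ is the Tate module of the formal group, then
\begin{equation}\label{eq:split}
E[p]=\langle P\rangle\oplus T^+/p\quad\text{as a $G_{\Q_p}$-module.}
\end{equation}
For a lattice $T'\subset V$, let $T'^-$ be its image in $V^-=V/(T^+\otimes\Q_p)$.

Let $\Sigma$ consist of $p$ and the primes of bad reduction. Let $\cG$ be the Galois group over $\Q$ of the maximal extension of $K$ unramified outside $\Sigma$. Let $T_1\subset T$ be the inverse image of $\langle P\rangle$, and put
\[
M_1=T/pT=E[p],\qquad M_0=T_1/pT_1\simeq(E/\langle P\rangle)[p].
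\]
For $j\in\{0,1\}$ we have an exact sequence
\[
0\to\F_p(1-j)\to M_j\to\F_p(j)\to0,
\]
described by a cocycle $\kappa_j:\cG\to\F_p(1-2j)$. We use the splitting \eqref{eq:split} to define $\kappa_1$, so that $\kappa_1$ vanishes on $G_{\Q_p}$. We are free to multiply either cocycle by an element of $\F_p^\times$.

\begin{prop}\label{prop:lift}
Suppose that $L$ is admissible for $E$ and that the corank of $\Sel_{p^\infty}(E/L_n)$ is unbounded. Then for some $j\in\{0,1\}$, a non-zero class in $\cX_j(L)$ lifts to $\rH^1(\cG,M_j\otimes\cW_L)$. If $j=1$, the lift may be taken to have trivial image in $\rH^1(\Q_p,(T^-/p)\otimes\cW_L)$.
\end{prop}

\begin{proof}
Put $\Lambda=\Z_p\dBr{\Gal(L/K)}$, and let $\mathbf{W}$ be the induction to $G$ of the tautological character $G^0\to\Lambda^\times$. The complex
\[
C=\operatorname{Cone}\bigl(C^\bullet(\cG,T\otimes\mathbf{W})\to C^\bullet(\Q_p,T^-\otimes\mathbf{W})\bigr)[-1]
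\]
is perfect over $\Lambda$. Its Euler characteristic is zero, since both terms have Euler characteristic $-2$. For a Galois-stable lattice $T'\subset V$, put
\[
S(T')=\ker\bigl\{\rH^1(\cG,T'\otimes\mathbf{W})\to\rH^1(\Q_p,T'^-\otimes\mathbf{W})\bigr\}\otimes_\Lambda\Lambda_{(p)}.
\]

We claim that $S(T)\neq0$. By Lemma~\ref{lem:local}, the local groups $\rH^0$ and $\rH^2$ at $p$ vanish after localising at $(p)$. So over the fraction field of $\Lambda$, the complex $C$ has cohomology only in degrees $1$ and $2$, both of dimension equal to the rank of $S(T)$. If $S(T)=0$, then the specialisation of $C$ at $\chi$ is acyclic over $\overline{\Q}_p$ for all but finitely many finite order characters $\chi$ of $\Gal(L/K)$. For $w\mid p$, the Bloch--Kato group $\rH^1_f(K_w,V^-\otimes\chi)$ is zero, because $V^-$ is unramified with a Frobenius eigenvalue that is not a root of unity. Hence $\rH^1_f(K,V\otimes\chi)$ lies in the image of the first cohomology of the specialised complex, and it vanishes for almost all $\chi$. The corank over $L_n$ is the sum of the dimensions of these groups over the characters of $\Gal(L_n/K)$. It would then be bounded, and the claim follows.

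The residue field of $\Lambda_{(p)}$ is $\cK_L$. The vanishing of $\rH^0$ in Lemma~\ref{lem:local} shows that both groups $\rH^1$ in the definition of $S(T')$ become torsion-free over $\Lambda_{(p)}$. We obtain inclusions
\[
pS(T)=S(pT)\subset S(T_1)\subset S(T)
\]
and injections
\[
S(T)/S(T_1)\hookrightarrow\rH^1(\cG,\cW_L(1)),\qquad
S(T_1)/S(pT)\hookrightarrow\rH^1(\cG,\cW_L).
\]
By Nakayama's lemma one of the two images is non-zero. A class in the first image lifts to $M_1\otimes\cW_L$ with the stated condition at $p$. A class in the second image lifts to $M_0\otimes\cW_L$, and it is trivial at $p$ because $T_1/pT=T_1^-/p$. Finally, $L$ is admissible, so by Lemma~\ref{lem:local} all these classes are trivial at the primes of $\Sigma\setminus\{p\}$. They are therefore inflated from $G$.
\end{proof}

\section{Residual height pairings}\label{sec:pairings}

\subsection{Local terms}\label{subsec:local}

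\begin{lem}\label{lem:H2}
We have $\rH^2(G,\F_p(2j))=0$ for $j\in\{0,1\}$.
\end{lem}

\begin{proof}
Since $p$ is odd, this group is the $\tau$-invariant part of $\rH^2_{\text{\'et}}(\cO_K[1/p],\F_p(2j))$, which is $\rH^2_{\text{\'et}}(\Z[1/p],\F_p(2j))$. For $j=0$ it vanishes by the Kronecker--Weber theorem and the Euler characteristic formula. For $j=1$ it equals $K_2(\Z[1/p])/p$ by \cite{Tate}, and $K_2(\Z[1/p])$ has order $2(p-1)$.
\end{proof}

Fix $L$ and $j$, and choose cocycles $x_1,\dots,x_s$ representing a basis of $\cX_j(L)$. Applying Lemma~\ref{lem:H2} to each coefficient of a Laurent series, we find a continuous cochain $z=(z_{ab}):G\to\mathrm{M}_s(\cK_L)(2j)$ with $dz_{ab}=x_a\cup x_b$. That is,
\begin{equation}\label{eq:z}
z_{ab}(gg')=z_{ab}(g)+\omega(g)^{2j}z_{ab}(g')-\langle x_a(g),g\,x_b(g')\rangle.
\end{equation}
These choices are made once and for all, independently of $E$.

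Let $v$ be a prime as in Lemma~\ref{lem:local}, with $v\neq p$ if $j=1$. On $G_{\Q_v}$ we have $x_a=dm_{a,v}$ for a unique $m_{a,v}\in\cW_L(j)$. Then
\[
\xi_v=(z_{ab}-m_{a,v}\cup x_b)_{a,b}
\]
is a $1$-cocycle on $G_{\Q_v}$. For $\kappa\in\rH^1(\Q_v,\F_p(1-2j))$, put
\[
B_v(\kappa)=\inv_v(\kappa\cup\xi_v)\in\mathrm{M}_s(\cK_L).
\]
If $v\neq p$, then inertia at $v$ has order at most $2$ in $G$, so $\xi_v$ is unramified. In this case $B_v(\kappa)$ depends only on the restriction of $\kappa$ to inertia, and it is zero if $\kappa$ is unramified.

Suppose that $v=\ell\equiv1\pmod p$ is unramified in $K$, and let $g\in G$ be the Frobenius element of the chosen decomposition group. Local duality gives
\begin{equation}\label{eq:frob}
B_\ell(\kappa)=\rho\cdot h(g),\qquad
h(g):=\bigl(z_{ab}(g)-\langle(g-1)^{-1}x_a(g),x_b(g)\rangle\bigr)_{a,b},
\end{equation}
where $\rho\in\F_p$ is non-zero if and only if $\kappa$ is ramified.

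\subsection{A criterion for bounded corank}

\begin{defn}
If $L$ is admissible for $E$, the \emph{residual height matrices} of $E$ on $\cX_1(L)$ and $\cX_0(L)$ are, respectively,
\[
\mathbf{B}_1(E,L)=\sum_{v\in\Sigma\setminus\{p\}}B_v(\kappa_1),\qquad
\mathbf{B}_0(E,L)=\sum_{v\in\Sigma}B_v(\kappa_0).
\]
\end{defn}

\begin{thm}\label{thm:criterion}
Let $L$ be admissible for $E$, and suppose that the corank of $\Sel_{p^\infty}(E/L_n)$ is unbounded. Then there is $j\in\{0,1\}$ such that $\cX_j(L)\neq0$ and $\det\mathbf{B}_j(E,L)=0$, for every choice of decomposition groups at the primes $v\neq p$.
\end{thm}

\begin{proof}
Let $j$ and $x'=\sum_a\lambda_ax_a\neq0$ be given by Proposition~\ref{prop:lift}. Write a lift of the cocycle $x'$ as $(w,x')$. Here $w$ is a $1$-cochain with values in $\cW_L(1-j)$, and $dw=-\kappa_j\cup x'$. Fix $b$, and put $z'=\sum_a\lambda_az_{ab}$ and $m_v=\sum_a\lambda_am_{a,v}$. Then
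\[
\alpha=w\cup x_b-\kappa_j\cup z'
\]
is a $2$-cocycle on $\cG$ with values in $\cK_L(1)$, so its local invariants add up to zero. The invariant vanishes at infinity since $p$ is odd. It vanishes at $v\notin\Sigma$ since inertia at $v$ has order at most $2$ in $\cG$.

Let $v\in\Sigma\setminus\{p\}$. On $G_{\Q_v}$ the cochain $w-\kappa_j\cup m_v$ is a cocycle, hence a coboundary by Lemma~\ref{lem:local}. Therefore
\[
\inv_v(\alpha)=-\inv_v\bigl(\kappa_j\cup(z'-m_v\cup x_b)\bigr).
\]
If $v=p$ and $j=0$, the same formula holds because $x_b$ is a coboundary on $G_{\Q_p}$. If $v=p$ and $j=1$, then $\kappa_1$ vanishes and $w$ is a coboundary on $G_{\Q_p}$, so $\inv_p(\alpha)=0$. Summing over $v$ and letting $b$ vary, we obtain $(\lambda_a)\cdot\mathbf{B}_j(E,L)=0$.
\end{proof}

\subsection{The pairing in two variables}
For non-exceptional $L$, the matrices $\mathbf{B}_1(E,L)$ have size one, and they can be interpolated. Choose $\bz:G\to\Omega(2)$ with $d\bz=\bx\cup\bx$.

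Let $q\neq p$ be a prime. A decomposition group at $q$ in $G$ is abelian, since its inertia subgroup has order at most $2$. It contains the Frobenius element $\phi_q\in G^0$ of a prime of $K$. Put
\[
\delta_q=\det(\phi_q-1\mid W(1))=\bigl(\omega(\phi_q)\Psi(\phi_q)-1\bigr)\bigl(\omega(\phi_q)\,\tau\Psi(\phi_q)-1\bigr)\in\Omega.
\]
This element is non-zero, and $(\delta_q)_L\neq0$ if the primes above $q$ are finitely decomposed in $L$. On the decomposition group, $\bx$ is the coboundary of $(\phi_q-1)^{-1}\bx(\phi_q)$. The formulae of \S\ref{subsec:local}, applied to $\bx$ and $\bz$, therefore define local terms $\beta_q(\kappa)\in\delta_q^{-1}\Omega$. They depend only on the restriction of $\kappa$ to inertia, and they satisfy \eqref{eq:frob} with $h$ replaced by
\[
\bh(g)=\bz(g)-\langle(g-1)^{-1}\bx(g),\bx(g)\rangle.
\]
Put $\beta(E)=\sum_q\beta_q(\kappa_1)$, where $q\neq p$ runs over the primes at which $\kappa_1$ is ramified. Theorem~\ref{thm:criterion} and Proposition~\ref{prop:x}(iii) give the following.

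\begin{cor}\label{cor:beta}
Let $L$ be admissible for $E$ and not exceptional. If the corank of $\Sel_{p^\infty}(E/L_n)$ is unbounded, then $\beta(E)_L=0$, for every choice of decomposition groups.
\end{cor}

\section{The two families}\label{sec:families}

An elliptic curve with a rational point of order $3$ has a model
\[
y^2+axy+by=x^3,\qquad\Delta=b^3(a^3-27b),
\]
where $a,b\in\Z$ and no prime $q$ satisfies both $q\mid a$ and $q^3\mid b$. We put
\[
H(E)=\max(|a|,|b|^{1/3}),\qquad k=\Q,\qquad\fa(E)=(a^3-27b).
\]
An elliptic curve with a rational point of order $5$ has a model
\[
y^2+(a-b)xy-a^2b\,y=x^3-ab\,x^2,\qquad\Delta=a^5b^5(b^2-11ab-a^2),
\]
where $a,b$ are coprime integers. Let $\theta,\theta'$ be the roots of $t^2-11t-1$. We put
\[
H(E)=\max(|a|,|b|),\qquad k=\Q(\sqrt5),\qquad\fa(E)=(b-\theta a)\subset\cO_k.
\]

In both cases $P=(0,0)$, each curve comes from a bounded number of pairs $(a,b)$, and the naive height is comparable to $H(E)^{12}$; compare \cite{HS}. The number of pairs with $H(E)\leq H$ has order of magnitude $H^4$ if $p=3$ and $H^2$ if $p=5$. A positive proportion of them satisfy $p\nmid\Delta$. We may therefore verify that a subset of $\cF_p$ has density zero by counting pairs.

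\begin{lem}\label{lem:transfer}
Suppose that the ideals $\fa(E)$, for $E$ in a subset of $\cF_p$, form a set of density zero among the ideals of $\cO_k$ ordered by norm. Then this subset has density zero.
\end{lem}

\begin{proof}
Let $H(E)\leq H$. If $p=3$, then $\Nm\fa(E)\ll H^3$, and each ideal comes from $O(H)$ pairs. If $p=5$, then $\Nm\fa(E)\ll H^2$. An ideal of norm at least $\varepsilon H^2$ comes from $O_\varepsilon(1)$ pairs, and the upper density of the pairs with $\Nm\fa(E)<\varepsilon H^2$ tends to zero with $\varepsilon$.
\end{proof}

\begin{lem}\label{lem:classes}
The cocycles $\kappa_j$ can be normalised so that the following hold for all primes $q\neq p$.
\begin{itemize}
\item[(i)] The restriction of $\kappa_1$ to inertia at $q$ depends only on the $q$-part of $\fa(E)$. It is non-trivial if and only if $p\nmid\ord_q\Nm\fa(E)$.
\item[(ii)] On inertia at $q$, the class $\kappa_0$ agrees with the Kummer class of $b$ if $p=3$, and of $b/a$ if $p=5$.
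\end{itemize}
\end{lem}

\begin{proof}
Let $p=3$. The field cut out by $M_j$ has degree $1$ or $3$ over $\Q(\mu_3)$, and it is generated by a cube root of the discriminant of the corresponding curve \cite[\S5.3]{Ser72}. The discriminant of $E/\langle P\rangle$ is $b(a^3-27b)^3$. Up to sign, $\kappa_1$ and $\kappa_0$ are thus the Kummer classes of $a^3-27b$ and of $b$.

Let $p=5$, and consider the generic curve over $\Q(t)$, where $t=b/a$. This curve and its quotient by $\langle P\rangle$ are semistable, with discriminants $t^5(t^2-11t-1)$ and $t(t^2-11t-1)^5$. By Tate's uniformisation, the generic class $\kappa_1$ is ramified exactly at $t=\theta,\theta'$, and the generic class $\kappa_0$ exactly at $t=0,\infty$. After rescaling, the restriction of $\kappa_1$ to $\Q(\mu_5)(t)$ and the class $\kappa_0$ are therefore the Kummer classes of
\[
c_1\frac{t-\theta}{t-\theta'}\quad\text{and}\quad c_0t,
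\]
for constants $c_1\in\Q(\mu_5)^\times$ and $c_0\in\Q^\times$. Specialising $t$ proves the first assertion of (i). The given model has good or multiplicative reduction at each $q\neq5$, so the second assertion follows from Tate's uniformisation at $q$. At $t=1$ the quotient curve has discriminant $-11^5$, so its $5$-torsion is unramified outside $5$. Hence $5\mid\ord_q(c_0)$ for $q\neq5$, which proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

We single out one prime $\ell$ at which $\kappa_1$ is ramified and which is inert in $K$, and we compare its local term with the sum of the others. Step 1 bounds the number of values of that sum as $L$ varies. Step 2 shows that the term at $\ell$ rarely takes any given value. Step 3 converts a bound on the proportion of such $\ell$ into a bound on the number of ideals. Step 4 combines these results.

\subsection{Step 1: A function with few poles takes few values}

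\begin{prop}\label{prop:few}
Let $n,r\geq1$ and $m=p^r$. Let $A,D\in\Omega$ with $D\notin\fm^{n+1}$. As $L$ runs over the $\Z_p$-extensions with $D_L\neq0$ and $A_L/D_L\in\Omega_L$, the pair
\[
\bigl(L_r,\ \text{the image of $A_L/D_L$ in $\F_p[\Gal(L_r/K)]$}\bigr)
\]
takes $O((m+n)^3)$ values.
\end{prop}

\begin{proof}
Choose a basis $\gamma_1,\gamma_2$ of $\Gamma$. By symmetry it suffices to treat the $L$ for which $\gamma_1$ generates $\Gal(L/K)$. Put $t=\gamma_1-1$, $Y=\gamma_2-1$ and $\cO=\F_p\dBr{t}$. Let $\operatorname{val}$ be the $t$-adic valuation, extended to an algebraic closure of $\operatorname{Frac}\cO$. These $L$ are indexed by $u\in\Z_p$, and $\Omega\to\Omega_L=\cO$ is evaluation at
\[
Y=y_u:=(1+t)^u-1.
\]
The layer $L_r$ depends only on $u$ modulo $p^r$. Since we are in characteristic $p$,
\begin{equation}\label{eq:sparse}
\operatorname{val}(y_u-y_{u'})=p^{\ord_p(u-u')}.
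\end{equation}

We first reduce to rational functions. The substitution $Y=tZ$ embeds $\Omega$ in the ring $\cO\langle Z\rangle$ of restricted power series. There $D=t^{n'}D'$, where $n'\leq n$ and $D'$ reduces modulo $t$ to a non-zero polynomial of degree at most $n$. By Weierstrass preparation and division,
\[
A/D=t^{-n'}F(Z)+\varphi_0(Y),
\]
where $F\in\cO\langle Z\rangle$ and $\varphi_0$ is a rational function of degree at most $n$. Let $p^{r'}$ be the least power of $p$ exceeding $m+n$. By \eqref{eq:sparse}, the first summand is constant modulo $t^m$ on each class of $u$ modulo $p^{r'}$. There are $O(m+n)$ such classes, and on each one we absorb this constant into $\varphi_0$. It now suffices to prove the following statement: for a non-constant rational function $\varphi$ of degree at most $n$, the integral values $\varphi(y_u)$ fall into $O(m+n^2)$ classes modulo $t^m$.

Write $\varphi=c\prod_l(Y-\alpha_l)^{\pm1}$ with at most $2n$ factors. For each $l$, choose $u_l\in\Z_p$ maximising $\operatorname{val}(y_{u_l}-\alpha_l)$. The points $u=u_l$ give at most $2n$ values. For any other $u$, choose $i$ maximising $e=\ord_p(u-u_i)$. Then
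\[
\operatorname{val}(y_u-\alpha_l)\leq\operatorname{val}(y_u-y_{u_l})\leq p^e\quad\text{for all }l.
\]
If $u'\equiv u$ modulo $p^{\max(e,r)+1}$, then $\operatorname{val}(y_{u'}-y_u)\geq p^e+m$, and hence
\[
\varphi(y_{u'})=\varphi(y_u)(1+O(t^m)).
\]
Thus the $u$ with $e\leq r$ give at most $pm$ values in all, and each pair $(i,e)$ with $e>r$ gives at most $p$ values.

Fix $i$ and put $w_l=\operatorname{val}(y_{u_i}-\alpha_l)$. The numbers $p^e$ with $e>r$ are more than $2m$ apart. So at most $2n$ of them satisfy $|p^e-w_l|<m$ for some $l$, and these give $O(n)$ values. For the remaining $e>r$, the element $y_u-\alpha_l$ equals $y_u-y_{u_i}$ if $w_l>p^e$, and $y_{u_i}-\alpha_l$ if $w_l<p^e$, up to a factor $1+O(t^m)$. Therefore
\[
\varphi(y_u)=c'(y_u-y_{u_i})^d(1+O(t^m)),
\]
where $(c',d)$ depends only on the set $\{l:w_l>p^e\}$. There are at most $2n+1$ such sets. A set with $d=0$ gives at most one value. If $d\neq0$, the valuation $\operatorname{val}(c')+dp^e$ lies in $[0,m)$ for at most one $e$, which gives at most $p$ values. For the other $e$, the value is not integral or is zero modulo $t^m$. Each $i$ therefore contributes $O(n)$ values, as required.
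\end{proof}

\subsection{Step 2: The distribution of one local term}
An element $g=g_0\tau$ with $g_0\in G^0$ acts on $W$ by
\[
g(w_1,w_2)=(\gamma w_2,\tau(\gamma)w_1),\qquad\gamma=\Psi(g_0).
\]
Its square acts by the scalar $\gamma_g=\gamma\,\tau(\gamma)\in\Gamma^+$. Put
\[
U=\{g\in G\setminus G^0\ :\ \omega(g)=1\text{ and }\gamma_g\text{ generates }\Gamma^+\}.
\]
This set is open, closed and stable under conjugation. It is non-empty because $K\not\subset\Q(\mu_p)$. For $g\in U$ we have $(g-1)^{-1}=(g+1)/(\gamma_g-1)$, and $t_+/(\gamma_g-1)$ is a unit. Hence
\begin{equation}\label{eq:R}
R(g):=t_+\bh(g)=t_+\bz(g)-\frac{t_+}{\gamma_g-1}\,\langle(g+1)\bx(g),\bx(g)\rangle
\end{equation}
belongs to $\Omega$.

Return for a moment to the setting of \S\ref{subsec:local}. The cocycles $x_a$ vanish on $G^2$. So \eqref{eq:z} shows that $z$ is a homomorphism on $G^2$, and that
\begin{equation}\label{eq:shift}
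h(g\sigma)=h(g)+z(\sigma)\qquad(g\in U,\ \sigma\in G^2).
\end{equation}
Comparing $z(\sigma\sigma')$ with $z(\sigma'\sigma)$ gives
\begin{equation}\label{eq:comm}
z_{ab}([\sigma,\sigma'])=\langle x_a(\sigma'),x_b(\sigma)\rangle-\langle x_a(\sigma),x_b(\sigma')\rangle\qquad(\sigma,\sigma'\in G^1).
\end{equation}
The same formulae hold for $\bx$, $\bz$ and $\bh$. We give $G$ its Haar measure of mass one.

\begin{prop}\label{prop:spread}
Let $r\geq1$ and $m=p^r$.
\begin{itemize}
\item[(i)] There is a quotient $G_r$ of $G$, of order at most $p^{O(m^2)}$, such that $U$ is a union of fibres of $G\to G_r$ and $R$ modulo $\fm^m$ is constant on each of them.
\item[(ii)] For every $L$ and every $f\in\F_p[\Gal(L_r/K)]$, the set of $g\in U$ for which $R(g)$ has image $f$ has measure $O(p^{-m/6})$.
\end{itemize}
\end{prop}

\begin{proof}
Attach to $g\in G$ its matrix on $W$, together with $\omega(g)$, $\bx(g)$ and $\bz(g)$, all modulo $\fm^{m+1}$. The data of $gg'$ are determined by those of $g$ and $g'$, so they define a quotient group. With \eqref{eq:R} this proves (i).

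For (ii), the valuation of $t_+$ in $\Omega_L$ is a power of $p$ or is infinite. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: the valuation is at most $m/p$.}
By Proposition~\ref{prop:x}(ii), we have $\langle\bx(\sigma'),\bx(\sigma)\rangle=(1+\tau)\bigl(x(\sigma')\,\iota x(\sigma)\bigr)$. So \eqref{eq:comm} gives
\[
\bz(G^2)\supset(1+\tau)(1-\iota)\fm^{2\nu}.
\]
Thus $\bz(G^2)$ contains every element of $\fm^{2\nu}$ that is fixed by $\tau$ and negated by $\iota$. Choose $t\in\{t_+,t_-\}$ mapping to a uniformiser of $\Omega_L$. Then
\[
t_+\bz(G^2)\supset t_+^2\,t^{2\nu}\,\F_p\dBr{t^2}.
\]
The image of this group in $\Omega_L/t^m$ has order at least $p^{(m-2m/p-2\nu)/2}\geq p^{m/6-\nu}$. By \eqref{eq:shift}, on each coset $gG^2$ the function $R$ is uniformly distributed on a coset of $t_+\bz(G^2)$. The bound follows.

\smallskip
\noindent\emph{Case 2: the valuation is at least $m$.}
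Now $\F_p[\Gal(L_r/K)]=\Omega/(t_+,t_-^m)$. Modulo $t_+$ we have $\tau=\iota$, so $\bx(g)=(x(g),\epsilon\,\iota x(g))$ and
\[
(g+1)\bx(g)=(y,\gamma^{-1}y),\qquad y:=x(g)+\epsilon\gamma\,\iota x(g).
\]
It follows that $\langle(g+1)\bx(g),\bx(g)\rangle=\epsilon\gamma^{-1}y^2$. On a coset $G^1g$, the function $R$ is therefore a fixed unit times $y^2$ in $\F_p\dBr{t_-}$. Prescribing $R$ modulo $t_-^m$ determines $y$ up to sign modulo $t_-^{\lceil m/2\rceil}$.

On this coset, $y$ is uniformly distributed on a coset of the image of $x(G^1)$ under the $\F_p\dBr{t_-^2}$-linear map $1+\epsilon\gamma\iota$. Choose $i\in\{\nu,\nu+1\}$ with $(-1)^i=\epsilon$. The map sends $t_-^i$ to $(1+\gamma)t_-^i$, and $1+\gamma$ is a unit. So the image has order at least $p^{(m/2-\nu-1)/2}$ modulo $t_-^{\lceil m/2\rceil}$. The required measure is $O(p^{-m/4})$.
\end{proof}

For the finitely many exceptional extensions, a qualitative statement suffices.

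\begin{prop}\label{prop:matrix}
Let $L\notin\{K^\cyc,K^\ac\}$ and $j\in\{0,1\}$, with $s=\dim\cX_j(L)\geq1$. For every $\eta>0$ there is a finite quotient $\overline{G}$ of $G$ with the following property. For every $M\in\mathrm{M}_s(\cK_L)$, the image in $\overline{G}$ of
\[
\{g\in U:\det(M+h(g))=0\}
\]
has at most $\eta\cdot\#\overline{G}$ elements.
\end{prop}

\begin{proof}
Since $L\neq K^\ac$, the function $h$ is defined and continuous on $U$. By \eqref{eq:comm}, the compact group $z(G^2)$ consists of skew-Hermitian matrices. We claim that it is open in the space of such matrices.

Let $x^{(1)},x^{(2)}:G^1\to\cK_L^s$ collect the first and the second coordinates of $x_1,\dots,x_s$. The image of $x^{(1)}$ is an $\Omega_L$-module. The abelian group $G^0/G^1$ has no cohomology in the non-trivial character $\omega^j\Psi_L$. So restriction to $G^1$ is injective, and by Shapiro's lemma this image has rank $s$. Since $L$ is not Galois over $\Q$, some $g_1\in G^0$ acts on $\cW_L(j)$ by $\operatorname{diag}(\lambda,1)$ with $\lambda\neq1$. For $\sigma\in G^1$ we then have
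\[
x^{(1)}([g_1,\sigma])=(\lambda-1)x^{(1)}(\sigma),\qquad x^{(2)}([g_1,\sigma])=0.
\]
Apply \eqref{eq:comm} to pairs of such elements. We find that $z(G^2)$ contains $w'\iota(w)^{\mathrm t}-w\,\iota(w')^{\mathrm t}$ for all column vectors $w,w'$ in a lattice of $\cK_L^s$. This proves the claim.

The skew-Hermitian matrices form a vector space over the fixed field of $\iota$, and a basis of this space is a $\cK_L$-basis of $\mathrm{M}_s(\cK_L)$. Hence a non-zero polynomial $Q$ on $\mathrm{M}_s(\cK_L)$ vanishes only on a null subset of each coset of $z(G^2)$. By \eqref{eq:shift}, the closed set
\[
Z(Q)=\{g\in U:Q(h(g))=0\}
\]
has measure zero.

The projective space of non-zero polynomials of degree at most $s$ is compact, and it contains all the polynomials $\det(M+\,\cdot\,)$. Each $Z(Q)$ has an open and closed neighbourhood of measure at most $\eta$. This neighbourhood also contains $Z(Q')$ for all $Q'$ near $Q$. Finitely many neighbourhoods therefore suffice, and we take a finite quotient of $G$ from which they are all pulled back.
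\end{proof}

\subsection{Step 3: Varying one prime factor}
Let $k'$ be $\Q$ or $k$. Call a prime $\fl$ of $k'$ \emph{special} if the rational prime $\ell$ below it is unramified in $K^{(p)}$, with Frobenius class in $U$. Such an $\ell$ is inert in $K$ and congruent to $1$ modulo $p$, so $\Nm\fl=\ell$. The next lemma uses the Tur\'an--Kubilius inequality in the manner of K\'atai \cite{Kat}.

\begin{lem}\label{lem:count}
Let $X$ be large, let $\eta\geq0$, and let $\cB$ be a set of ideals of $\cO_{k'}$ of norm at most $X$. Let $\overline{G}$ be a quotient of $G$ of order at most $(\log X)^{1/10}$. Suppose that for every ideal $\fb$ there is a subset $C_\fb\subset\overline{G}$, with at most $\eta\cdot\#\overline{G}$ elements, that contains all Frobenius elements at $\ell$ whenever
\[
\fl\text{ is special},\qquad\ell\nmid\Nm\fb,\qquad\fb\fl\in\cB.
\]
Then $\#\cB\ll\bigl(\eta+1/\log\log X\bigr)X$.
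\end{lem}

\begin{proof}
We may shrink $C_\fb$ to a union of conjugacy classes. Put $X_0=\exp(\sqrt{\log X})$.

We use the upper bound of Lagarias--Montgomery--Odlyzko \cite[Thm.~1.4]{LMO}, in the following weaker form. In a Galois extension of $\Q$ with group $\overline{G}$ and discriminant $d$, the number of primes up to $X'$ with Frobenius class $C$ is
\[
\ll\frac{\#C}{\#\overline{G}}\cdot\frac{X'}{\log X'},
\]
provided that $\log X'$ exceeds an absolute constant times $(\log3|d|)^2$. Our extension is ramified only at $p$ and at the primes ramified in $K$. Hence $\log|d|\ll\#\overline{G}\cdot\log(2\,\#\overline{G})$ by \cite[Prop.~6]{Ser81}, and the bound applies for all $X'\geq X_0$.

The sum of $1/\ell$ over the special primes with $X_0<\ell\leq X^{1/10}$ is $\gg\log\log X$. By the Tur\'an--Kubilius inequality, all but $O(X/\log\log X)$ ideals of norm at most $X$ have $\gg\log\log X$ special prime factors with $\ell>X_0$. Only $O(X/X_0)$ ideals have norm divisible by $\ell^2$ for some $\ell>X_0$. Counting the factorisations $\fb\fl$ of the remaining members of $\cB$, we obtain
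\[
\#\cB\ll\frac{X}{\log\log X}+\frac{1}{\log\log X}\sum_{\Nm\fb\leq X/X_0}\eta\,\frac{X/\Nm\fb}{\log(X/\Nm\fb)}.
\]
By partial summation the sum is $O(\eta X\log\log X)$.
\end{proof}

\subsection{Step 4: Conclusion}

\begin{prop}\label{prop:generic}
The set of $E\in\cF_p$ whose Selmer corank is unbounded in some admissible non-exceptional $L$ has density zero.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:transfer}, we must show that these curves give $o(X)$ ideals $\fa(E)$ of norm at most $X$. Put $N=(\log\log X)^2$. Discard the ideals with more than $N$ prime factors. Discard also those whose norm is divisible by a prime $q$ for which the $p$-part of $q^2-1$ exceeds $N$. By Mertens' estimate and the Brun--Titchmarsh inequality, this removes $O(X/\log\log X)$ ideals. Let $\cB$ be the set of the remaining $\fa(E)$.

Suppose that $\fa(E)=\fb\fl\in\cB$, with $\fl$ special and $\ell\nmid\Nm\fb$. Let $g$ be any Frobenius element at $\ell$, and keep the decomposition groups at the other primes fixed. By Lemma~\ref{lem:classes}(i) and \eqref{eq:frob},
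\[
\beta(E)=A/D+\rho\,\bh(g),\qquad\rho\in\F_p^\times.
\]
Here $A\in\Omega$ and $D=\prod_q\delta_q$ depend only on $\fb$, the product being over the primes $q\neq p$ with $p\nmid\ord_q\Nm\fb$.

These primes satisfy $q\equiv\pm1\pmod p$. Let $p^i$ be the largest power of $p$ with $\Psi(\phi_q)\in\Gamma^{p^i}$. The cyclotomic character shows that $p^i$ divides $q^2-1$, so $p^i\leq N$. Each factor of $\delta_q$ has $\fm$-adic order at most $p^i$. Thus $D\notin\fm^{n+1}$ for $n=\lceil2N^2\rceil$.

By Corollary~\ref{cor:beta}, there is an $L$ with $D_L\neq0$ and
\[
R(g)_L=-\rho^{-1}(t_+A)_L/D_L.
\]
In particular, the right-hand side lies in $\Omega_L$. Let $m=p^r$ be the least power of $p$ exceeding $(\log\log\log X)^2$. By Proposition~\ref{prop:few}, the layer $L_r$ and the image of $R(g)$ in $\F_p[\Gal(L_r/K)]$ belong to a list of $O((m+n)^3)$ possibilities that depends only on $\fb$. By Proposition~\ref{prop:spread}, the image of $g$ therefore lies in a subset $C_\fb\subset G_r$ of relative size
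\[
\eta\ll(m+n)^3p^{-m/6}.
\]
This tends to zero as $X\to\infty$, because $n\ll(\log\log X)^4$. Moreover $\#G_r\leq p^{O(m^2)}\leq(\log X)^{1/10}$ for large $X$. Lemma~\ref{lem:count} now gives $\#\cB=o(X)$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $L\neq K^\ac$ be exceptional. The set of $E\in\cF_p$ for which $L$ is admissible and the Selmer corank is unbounded in $L$ has density zero.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:x}(i) we have $L\neq K^\cyc$, so Proposition~\ref{prop:matrix} applies. Fix $\eta>0$. We divide the curves according to the index $j$ given by Theorem~\ref{thm:criterion}.

Let $j=1$. Suppose that $\fa(E)=\fb\fl$, with $\fl$ special and $\ell\nmid\Nm\fb$. By Lemma~\ref{lem:classes}(i) and \eqref{eq:frob}, every Frobenius element $g$ at $\ell$ satisfies
\begin{equation}\label{eq:det}
\det(M+\rho\,h(g))=0
\end{equation}
for some $\rho\in\F_p^\times$, where $M$ depends only on $\fb$. By Proposition~\ref{prop:matrix} and Lemma~\ref{lem:count}, the ideals $\fa(E)$ have upper density $O(\eta)$. Since $\eta$ is arbitrary, Lemma~\ref{lem:transfer} applies.

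Let $j=0$. Fix the parameter $a$, and apply Lemma~\ref{lem:count} over $\Q$ to the set of values of $|b|$. Suppose that $|b|=b'\ell$, with $\ell$ special and $\ell\nmid b'$. By Lemma~\ref{lem:classes}(ii), the class $\kappa_0$ is ramified at $\ell$, and the local terms at the primes $q\neq p,\ell$ depend only on $a$ and $b'$. The term at $p$ takes at most $\#\rH^1(\Q_p,\mu_p)=p^2$ values. So \eqref{eq:det} holds with one of at most $p^2$ matrices $M$ determined by $a$ and $b'$. Hence, for large $X$, the number of such $b$ with $|b|\leq X$ is
\[
O\bigl((\eta+1/\log\log X)X\bigr),
\]
uniformly in $a$. Take $X=H^3$ if $p=3$ and $X=H$ if $p=5$, sum over $|a|\leq H$, and let $\eta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:count} with $\eta=0$, and then Lemma~\ref{lem:transfer}. For almost all $E$ we obtain a special prime $\fl$ with $\ord_\ell\Nm\fa(E)=1$. Then $\kappa_1$ is ramified at $\ell$, so $E$ has bad reduction there. Since $\ell$ is inert in $K$, the prime $\ell\cO_K$ splits completely in $K^\ac$. This proves (ii).

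There are finitely many exceptional $L$, and they do not depend on $E$. Propositions~\ref{prop:generic} and \ref{prop:fixed} therefore show that, outside one set of density zero, the Selmer corank is bounded in every admissible $L$.

We may also discard the curves with complex multiplication, which have density zero. For the others, $E(L)_{\mathrm{tors}}$ is finite by Serre's open image theorem \cite{Ser72}; let $e$ be its order. Choose $n$ such that $E(L_n)$ has maximal rank. For $Q\in E(L)$ and $\sigma\in\Gal(L/L_n)$, the point $\sigma Q-Q$ is torsion. Hence $eE(L)\subset E(L_n)$, and $E(L)$ is finitely generated.
\end{proof}

\end{document}
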